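\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\title[Deformations of Singular Affine Schemes]
{Deformations of Singular Affine Schemes and the Deligne Crossed Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm{nor}}_{\mathrm{poly}}}
\newcommand{\m}{\mathfrak{m}}
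\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\til}{\tilde}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\RD}[1]{\mathrm{R}^{#1}\!\opn{Diff}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Pd}{\mathrm{P}_d}

\begin{document}

\begin{abstract}
Let $U$ be an affine scheme of finite type over a field. When $U$ is a smooth
variety in characteristic $0$, Yekutieli proved that the Deligne crossed
groupoid of normalized polydifferential operators is equivalent to the crossed
groupoid of associative deformations of $\OO_U$. We prove this in every
characteristic, and for every cuspidal scheme $U$. In characteristic $0$ we show
that this is the exact range among reduced local complete intersections,
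smoothable curves, and smoothable Gorenstein varieties of dimension at most $3$.
In fact, if such a variety is not cuspidal, then none of its smoothings is given
by a bidifferential star product. The proof of this converse uses cyclic
homology and reduction modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\K$ be a field. By {\em parameter algebra} we mean a complete noetherian
local commutative $\K$-algebra $(R,\m)$ with residue field $\K$, such as
$\K[[\hbar]]$. Let $U=\opn{Spec}C$ be an affine $\K$-scheme of finite type. An
{\em associative $R$-deformation} of $\OO_U$ is a flat, $\m$-adically complete
sheaf of $R$-algebras whose reduction modulo $\m$ is identified with $\OO_U$.
These deformations are the objects of a crossed groupoid (a strict $2$-groupoid)
$\cat{AssDef}(R,\OO_U)$. Its $1$-morphisms are the isomorphisms that reduce to
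the identity, and its $2$-morphisms are the global sections congruent to $1$.

Some deformations come from {\em differential star products}: associative
multiplications on $R\hot C$ whose coefficients are bidifferential operators.
Such star products are the objects of the {\em Deligne crossed groupoid}
$\opn{Del}(\Dp(C),R)$ of normalized polydifferential operators. Definition
\ref{dfn:del} describes it in a way that is valid in all characteristics.
Localizing the operators gives the {\em geometrization} morphism
\[ \opn{geo}:\opn{Del}(\Dp(C),R)\to\cat{AssDef}(R,\OO_U). \]
Yekutieli \cite[Theorem 0.1]{Ye1} proved that $\opn{geo}$ is an equivalence if
$U$ is a smooth variety and $\opn{char}\K=0$. In \cite[Remark 8.4]{Ye1} he
expressed the expectation that the key step fails without these hypotheses.

Adapting the terminology of \cite{BN,Ya}, we call $U$ {\em cuspidal} if it is
Cohen--Macaulay, and there is a finite universal homeomorphism
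$Y\to U_{\bar\K}$ with $Y$ smooth over the algebraic closure $\bar\K$. Examples
are smooth schemes, their Cohen--Macaulay thickenings, geometrically unibranch
reduced curves, and the hypersurfaces $z^p=f(x_1,\dots,x_n)$ in characteristic
$p$. In characteristic $0$, a reduced Cohen--Macaulay scheme is cuspidal exactly
when its normalization is smooth and is bijective on $\bar\K$-points.

Our main result is the following.

\begin{thm}\label{thm:A}
Let $U=\opn{Spec}C$ be an affine scheme of finite type over a field $\K$.
\begin{enumerate}
\item The morphism $\opn{geo}$ is fully faithful on $1$-morphisms and
$2$-morphisms. It is compatible with change of parameter algebra and with
restriction to affine open sets.
\item If $U$ is cuspidal, then $\opn{geo}$ is an equivalence for every $R$.
\item Suppose that $\opn{char}\K=0$, that $U$ is reduced, and that $U$ is
\begin{enumerate}
\item a local complete intersection, of any dimension; or
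\item a smoothable curve; or
\item smoothable and Gorenstein, of dimension at most $3$.
\end{enumerate}
If $\opn{geo}$ is an equivalence for $R=\K[[\hbar]]$, then $U$ is cuspidal.
\end{enumerate}
\end{thm}

In particular, for a normal local complete intersection in characteristic $0$,
the conclusion of Yekutieli's theorem characterizes smoothness. Theorem
\ref{thm:A} is proved in Section \ref{sec:main}. It rests on two more precise
results. The first is a criterion in terms of the derived functors of the
functor $\opn{Diff}(C,-)$ of differential operators.

\begin{thm}\label{thm:B}
If $\RD1(C,C)=0$, then $\opn{geo}$ is an equivalence for every $R$. The converse
holds if $U$ is a local complete intersection, in any characteristic and
whether or not $U$ is reduced.
\end{thm}

The second is about individual deformations. Smoothings are defined in
Definition \ref{dfn:smoothing}, and the statement is repeated as Corollary
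\ref{cor:smoothing}.

\begin{thm}\label{thm:C}
Let $\K$ and $U$ satisfy the hypotheses in the first sentence of Theorem
\textup{\ref{thm:A}(3)}. If one smoothing of $U$ is gauge equivalent to a
differential star product, then $U$ is cuspidal.
\end{thm}

So for these schemes either all deformations are differential, or no smoothing
is. For example, in characteristic $0$ the deformation $y^2=x^3+\hbar$ can be
written as a differential star product. The deformation $xy=\hbar$ cannot, and
neither can $f=\hbar$ for any normal singular hypersurface $f=0$.

Some hypothesis on $U$ is needed in Theorem \ref{thm:A}(3), as quotient
singularities show. The next theorem settles this class, and also gives the
exact range of the Poisson half of \cite[Theorem 0.1]{Ye1}. Recall that $U$ is
{\em rigid} if its commutative first order deformations are trivial.

\begin{thm}\label{thm:D}
Assume $\opn{char}\K=0$.
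\begin{enumerate}
\item The Poisson geometrization of $U$ is an equivalence for every $R$ if and
only if $U$ is rigid.
\item Let $U=Y/G$, where $Y$ is a smooth affine variety and $G$ is a finite
group acting freely in codimension $1$. The associative geometrization is an
equivalence for every $R$ if and only if $G$ acts freely in codimension $2$. The
same holds for the Poisson geometrization.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:C} has three steps. Let $d=\dim U$. For the ring
of differential operators on the smooth generic fiber, the class of $1$ in the
cyclic homology group $\HC_{2d-2}$ vanishes. A differential star product
transports this vanishing to the ring $\DD(C)$ of differential operators on $C$.
Finally, the vanishing implies that modulo a large prime $p$, every
representation of $\DD(C)$ has dimension divisible by $p^d$. This restricts the
Frobenius direct image of $C$ so strongly that the normalization must be smooth.

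We close with a discussion of earlier work. The theory of complete sheaves and of
localization of deformations is taken from \cite{Ye1}. The argument for full
faithfulness is that of \cite[Theorem 8.5]{Ye1}, credited there to Etingof; see
also \cite{KS}. For smooth schemes, differential and arbitrary Hochschild
cochains were compared in all characteristics in \cite{Ye2}, so the substance of
Theorem \ref{thm:A}(2) is the singular case. The functors $\RD{i}$ are due to
Smith and Van den Bergh \cite{SV}, and were studied further in \cite{Je,Ya,JM}.
Their vanishing for cuspidal varieties is a result of Ben-Zvi and Nevins
\cite{BN}. Particular star products on coadjoint orbits are known not to be
differential \cite{AB,FLL}, and commutative star products on singular curves
were studied in \cite{FK}. We know of no earlier characterization of the
singular schemes for which geometrization is an equivalence. Two techniques in
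Section \ref{sec:modp} are borrowed: Quillen's Chern--Simons cochains \cite{Qu},
and Lech's independent sequences \cite{Le}, as used by Kunz \cite{Ku}. The cases
that we leave open are listed in Remark \ref{rem:open}.

\section{Derived Functors of Differential Operators}

The following notation is in force throughout the paper.

\begin{setup}
$\K$ is a field; $C$ is a nonzero commutative $\K$-algebra with generators
$x_1,\dots,x_n$; and $U:=\opn{Spec}C$. Unadorned $\ot$, $\opn{Hom}$ and
$\opn{End}$ are over $\K$. We write $C^e:=C\ot C$, and $J\subset C^e$ is the
ideal generated by the elements $x_j\ot1-1\ot x_j$.
\end{setup}

Let $M$ be a $C$-module. An element of the $C^e$-module $\opn{Hom}(C,M)$ is a
differential operator of order $\le k$ if it is killed by $J^{k+1}$. We denote
by $\opn{Diff}(C,M)$ the module of all differential operators, and we put
$\DD(C):=\opn{Diff}(C,C)$. By \cite[Section 2.2]{SV}, the right derived functors
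in $M$ are
\begin{equation}\label{eq:RD}
\RD{i}(C,M)\cong\Ho^i_J(\opn{Hom}(C,M))\cong
\varinjlim_k\opn{Ext}^i_C(C^e/J^k,M).
\end{equation}

For varieties the next result is in \cite[Section 2.2]{BN}. We include a proof
that allows nilpotents.

\begin{prop}\label{prop:cusp}
If $U$ is cuspidal, then $\RD{i}(C,M)=0$ for all $M$ and all $i>0$.
\end{prop}

\begin{proof}
We may assume that $U$ is connected, of dimension $d$. Choose a Noether
normalization $Q=\K[y_1,\dots,y_d]\subset C$. Since $C$ is Cohen--Macaulay, both
$C$ and $C^\vee:=\opn{Hom}_Q(C,Q)$ are finite projective $Q$-modules. Put
$h_j:=1\ot y_j-y_j\ot1\in J$, so that $C\ot Q=C[h_1,\dots,h_d]$.

Consider the $C[h]$-modules $\opn{Hom}(Q,M)=\opn{Hom}_C(C[h],M)$ and
$M\ot Q=M[h]$. Their local cohomology with support in $(h)$ is concentrated in
degrees $0$ and $d$ respectively. In both cases it is the module of inverse
polynomials $M[h_1^{-1},\dots,h_d^{-1}]$. The exact functor $-\ot_QC^\vee$ turns
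the two modules into the $C^e$-modules $\opn{Hom}(C,M)$ and $M\ot C^\vee$. Hence
the spectral sequence $\Ho^a_J\Ho^b_{(h)}\Rightarrow\Ho^{a+b}_J$ gives
\[ \RD{i}(C,M)\cong\Ho^{d+i}_J(M\ot C^\vee). \]

It remains to see that $\Ho^q_J$ vanishes on all $C^e$-modules for $q>d$. For
this we may assume $\K=\bar\K$. Let $Y\to U$ be a finite universal homeomorphism
with $Y$ smooth. The zero set of $J$ in $Y\times Y$ is the diagonal, which is
locally defined by $d$ equations. Thus $\Ho^q_J(\OO(Y\times Y))=0$ for $q>d$.
Over a noetherian ring, if local cohomology vanishes above degree $d$ on one
finite module with full support, then it does so on all finite modules
\cite[Theorem 2.2]{DNT}, and hence on all modules.
\end{proof}

The next argument is the one used for rigidity in \cite{Sc}; compare \cite{Je}.

\begin{prop}\label{prop:quot}
Let $U=Y/G$, with $Y$ a smooth affine variety and $G$ a finite group of order
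invertible in $\K$. If $G$ acts freely in codimension $2$, then $\RD1(C,C)=0$
and $\opn{Ext}^1_C(\Omega^1_C,C)=0$.
\end{prop}

\begin{proof}
Let $Y^\circ$ be the free locus, and let $\pi:Y^\circ\to V\subset U$ be its
quotient map, which is finite \'etale. Let $P$ be $C^e/J^k$ or $\Omega^1_C$.
Since $\Gamma(V,\OO_V)=C$, an extension of $P$ by $C$ that splits over $V$ is
split. As $P|_V$ is locally free, $\opn{Ext}^1_C(P,C)$ embeds in
$\Ho^1(V,P|_V^*)$. By averaging, the latter embeds in
$\Ho^1(Y^\circ,\pi^*P|_V^*)$. Principal parts and differentials commute with
\'etale pullback, so $\pi^*P|_V^*$ extends to a vector bundle on $Y$. Its
$\Ho^1$ on $Y^\circ$ vanishes, because $Y\setminus Y^\circ$ has codimension
$\ge3$. Now use (\ref{eq:RD}).
\end{proof}

\section{The Deligne Crossed Groupoid over an Arbitrary Field}

For $q\ge0$ let $\CC^q$ be the module of normalized Hochschild cochains
$C^{\ot(q+1)}\to C$. Let $\DD^q\subset\CC^q$ consist of the cochains that are
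differential operators in each argument, with one bound on the orders for all
values of the other arguments. Together with $\DD^{-1}:=C$, these modules form
$\Dp(C)$. They are stable under substitution and under the Hochschild
differential $\d$. Since principal parts commute with localization, every
element of $\DD^q$ extends uniquely to a polydifferential operator on $\OO_U$.

Fix a parameter algebra $(R,\m)$, and write $R_i:=R/\m^{i+1}$. An element
$\om\in\m\hot\CC^1$ defines a product $a\star_\om b:=ab+\om(a,b)$ on $R\hot C$.
The product is associative exactly when the Maurer--Cartan equation
\begin{equation}\label{eq:mc}
\d\om(a,b,c)=\om(\om(a,b),c)-\om(a,\om(b,c))
\end{equation}
holds. We then denote the resulting deformation of $C$ by $A_\om$. Every
associative $R$-deformation of $C$ is gauge equivalent to some $A_\om$, by
\cite[Proposition 2.4]{Ye1}. We call the deformation {\em differential} if $\om$
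can be chosen in $\m\hot\DD^1$.

\begin{dfn}\label{dfn:del}
The crossed groupoid $\opn{Del}(\Dp(C),R)$ is given as follows.
\begin{itemize}
\item The objects are the solutions $\om\in\m\hot\DD^1$ of (\ref{eq:mc}).
\item The $1$-morphisms $\om\to\om'$ are the elements $g\in1+\m\hot\DD^0$ that
are algebra homomorphisms $A_\om\to A_{\om'}$.
\item The group of $2$-morphisms at $\om$ is $1+\m\hot C$, with product
$\star_\om$.
\item The twisting by $g$ is $a\mapsto g(a)$, and the feedback of $a$ is
conjugation by $a$ in $A_\om$.
\end{itemize}
The morphism $\opn{geo}$ sends $\om$ to the sheaf $(R\hot\OO_U,\star_\om)$. It
acts on $1$-morphisms and $2$-morphisms by extension to this sheaf.
\end{dfn}

In characteristic $0$, the exponential maps for composition and for $\star_\om$
identify this with the usual Deligne crossed groupoid, as in
\cite[Propositions 5.9 and 7.13]{Ye1}. The sheaf $R\hot\OO_U$ is flat and
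complete by \cite[Corollary 3.5]{Ye1}. Uniqueness of extension shows that
$\opn{geo}$ is well defined and functorial in $R$ and in affine open subsets.

\begin{lem}\label{lem:sheaf}
The functor $\Gamma(U,-)$, from associative $R$-deformations of $\OO_U$ to those
of $C$, is fully faithful on $1$-morphisms and $2$-morphisms. Its essential
image contains all commutative deformations.
\end{lem}

\begin{proof}
We use two results of \cite{Ye1} that need neither smoothness nor characteristic
$0$. By \cite[Theorem 0.2]{Ye1}, if $\mathcal{A}$ is a deformation of $\OO_U$
and $V$ is an affine open set, then $\Gamma(V,\mathcal{A})$ is a deformation of
$\Gamma(V,\OO_U)$, and $\Gamma(V,\m\mathcal{A})=\m\Gamma(V,\mathcal{A})$. This
takes care of $2$-morphisms. By \cite[Theorem 2.9]{Ye1}, for a deformation $A$
of $C$ and $s\in C$, there is a universal homomorphism $A\to A_s$ to a
deformation of $C_s$ that lifts $C\to C_s$.

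For $A=\Gamma(U,\mathcal{A})$, the induced map $A_s\to\Gamma(U_s,\mathcal{A})$
is a map of flat complete modules that lifts the identity, so it is bijective.
Hence gauge transformations extend uniquely and compatibly to all principal open
sets. Finally, a commutative deformation $A$ is the ring of sections of the
structure sheaf of $\opn{Spf}A$.
\end{proof}

We now compare the complexes $\CC$ and $\DD$ in low degrees.

\begin{lem}\label{lem:cochain}
\begin{enumerate}
\item If $\psi\in\CC^0$ and $\d\psi\in\DD^1$, then $\psi\in\DD^0$.
\item Assume $\RD1(C,C)=0$. If $\phi\in\CC^1$ and $\d\phi\in\DD^2$, then
$\phi\in\DD^1+\d(\CC^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E:=\opn{End}(C)/\DD(C)$. This $C^e$-module has no $J$-torsion.

(1) We have $\d\psi(a,-)=a\psi-\psi a+\psi(a)$. So the class of $\psi$ in $E$ is
killed by $J$, and is therefore zero.

(2) By (\ref{eq:RD}) we have $\Ho^1_J(E)=\RD1(C,C)=0$. Since also
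$\Ho^0_J(E)=0$, it follows that $\opn{Ext}^1_{C^e}(C,E)=0$. In other words,
every derivation from $C$ to the bimodule $E$ is inner. Put $\phi_a:=\phi(a,-)$.
The formula
\begin{equation}\label{eq:dphi}
\d\phi(a,b,c)=a\phi(b,c)-\phi(ab,c)+\phi(a,bc)-\phi(a,b)c
\end{equation}
shows that $a\mapsto\phi_a$ induces such a derivation. Thus there is
$\psi\in\opn{End}(C)$ with $\phi_a\equiv a\psi-\psi a$ modulo $\DD(C)$ for all
$a$. Subtracting multiplication by $\psi(1)$, we may take $\psi\in\CC^0$. After
replacing $\phi$ by $\phi-\d\psi$, every $\phi_a$ is a differential operator.

We claim that now $\phi\in\DD^1$. Take $a=x_j$ in (\ref{eq:dphi}). We see that
$b\mapsto x_j\phi(b,c)-\phi(x_jb,c)$ is a differential operator whose order is
bounded independently of $c$ and $j$. So there is $k$ such that all the
operators $\phi(-,c)$ have order $\le k$. The left $C$-module $C^e/J^{k+1}$ is
generated by the elements $1\ot x^\alpha$ with $|\alpha|\le k$. Hence every
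$\phi_b$ is a $C$-linear combination of the finitely many operators
$\phi_{x^\alpha}$. This bounds the order in the second argument.
\end{proof}

\begin{prop}\label{prop:geo}
\begin{enumerate}
\item If $\om,\om'\in\m\hot\DD^1$ satisfy \textup{(\ref{eq:mc})}, then every
gauge transformation $g:A_\om\to A_{\om'}$ lies in $1+\m\hot\DD^0$.
\item If $\RD1(C,C)=0$, then every associative $R$-deformation of $C$ is
differential.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $g$ is differential modulo $\m^i$, where $i\ge1$. Modulo $\m^{i+1}$
write $g=g_0+\psi$, with $g_0$ differential and
$\psi\in(\m^i/\m^{i+1})\ot\CC^0$. Then
\[ \d\psi(a,b)=g_0(a\star_\om b)-g_0(a)\star_{\om'}g_0(b), \]
which is bidifferential. By Lemma \ref{lem:cochain}(1), $g$ is differential
modulo $\m^{i+1}$.

(2) Suppose a solution $\om\in\m\hot\CC^1$ of (\ref{eq:mc}) is differential
modulo $\m^i$. Modulo $\m^{i+1}$ write $\om=\om_0+\phi$, with $\om_0$
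differential and $\phi\in(\m^i/\m^{i+1})\ot\CC^1$. The right side of
(\ref{eq:mc}) depends only on $\om_0$ modulo $\m^{i+1}$, so $\d\phi$ is
polydifferential. By Lemma \ref{lem:cochain}(2) there is
$\psi\in\m^i\hot\CC^0$ such that $\om-\d\psi$ is differential modulo
$\m^{i+1}$. Transport of structure along $1+\psi$ changes $\om$ to $\om-\d\psi$
modulo $\m^{i+1}$. The product of these successive gauge transformations
converges $\m$-adically, and it moves $\om$ into $\m\hot\DD^1$.
\end{proof}

The next lemma says that a commutative differential star product does not change
the notion of differential operator.

\begin{lem}\label{lem:same}
Let $R$ be artinian, and let $\star$ and $\star'$ be commutative differential
star products on $R\ot C$. For $P\in R\ot\opn{End}(C)$ put
\[ \theta_j(P)(a):=x_j\star'P(a)-P(x_j\star a). \]
Then $P\in R\ot\DD(C)$ if and only if $P$ is killed by a power of each
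$\theta_j$.
\end{lem}

\begin{proof}
The operators $\theta_j$ commute with each other and preserve $R\ot\DD(C)$. On
the graded pieces of the finite $\m$-adic filtration they act as
$\opn{ad}(x_j)$. Hence they are locally nilpotent on $R\ot\DD(C)$, and their
common kernel on $R\ot(\opn{End}(C)/\DD(C))$ is zero.
\end{proof}

\section{Cyclic Homology of Differential Operators}

Let $\La$ be an associative algebra over a commutative ring. In this section
tensor powers are over that ring, $b$ is the Hochschild boundary, and $\lambda$
is the signed cyclic permutation.

\begin{dfn}
Let $d\ge1$. The algebra $\La$ has {\em property $\Pd$} if there are
$\gamma\in\La^{\ot2d}$ and $\gamma'\in\La^{\ot(2d-1)}$ such that
\begin{equation}\label{eq:P}
1^{\ot(2d-1)}=b(\gamma)+(1-\lambda)(\gamma').
\end{equation}
\end{dfn}

For instance, $\mathrm{P}_1$ says that $1$ is a sum of commutators. If $\La$ has
$\Pd$, then so does every algebra that receives a homomorphism from $\La$, and
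so does every base change of $\La$.

For the rest of the section $\opn{char}\K=0$. The class $u_j$ of $1^{\ot(2j+1)}$
in the Connes complex generates $\HC_{2j}(\K)$. The periodicity operator
$\mathsf{S}$ sends $u_j$ to a nonzero multiple of $u_{j-1}$ for $j\ge1$.
Property $\Pd$ means that $u_{d-1}$ vanishes in $\HC_{2d-2}(\La)$.

\begin{lem}\label{lem:ore}
Let $\La'=\La[\xi;\partial]$ be the Ore extension of a $\K$-algebra $\La$ by a
derivation $\partial$. Then $\mathsf{S}$ kills the kernel of
$\HC_m(\La)\to\HC_m(\La')$.
\end{lem}

\begin{proof}
Let $\mathcal{Q}$ be the quotient of the total cyclic bicomplex of $\La'$ by
that of $\La$. The kernel in question is the image of the connecting
homomorphism from $\Ho_{m+1}(\mathcal{Q})$. So it suffices to prove that
$\mathsf{S}=0$ on the homology of $\mathcal{Q}$. The modules
$(\La'/\La)\ot\La^{\ot q}$ form a subcomplex $\mathcal{Z}$ of the Hochschild
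column of $\mathcal{Q}$, and $\mathsf{S}$ vanishes on this column. We show that
$\mathcal{Z}\to\mathcal{Q}$ is a quasi-isomorphism.

Filter both complexes by the total degree in $\xi$. The filtrations are
exhaustive and bounded below. Passing to the associated graded complexes, we may
assume $\partial=0$, and work in a fixed weight $w\ge1$. By the K\"unneth
formula, the weight $w$ part of $\HH(\La[\xi])$ is
\[ \HH(\La)\,\xi^w\ \oplus\ \HH(\La)\,\xi^{w-1}\d\xi. \]
The Connes operator $\mathsf{B}$ is a derivation for this decomposition
\cite[Section 4.3]{Lo}, so
\[ \mathsf{B}(\alpha\,\xi^w)=\mathsf{B}(\alpha)\,\xi^w\pm
w\,\alpha\,\xi^{w-1}\d\xi. \]
These elements form a complement to the first summand. They make up the whole
image of $\mathsf{B}$, since $\mathsf{B}^2=0$. By Goodwillie's theorem
\cite[Section 4.1]{Lo}, $\mathsf{S}=0$ in positive weight, so in weight $w$ we
have $\HC=\HH/\opn{Im}(\mathsf{B})$. Thus the first summand maps isomorphically
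onto $\HC$, as required.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $V$ be a smooth affine $\K$-scheme of pure dimension $d\ge1$. Its ring of
differential operators $\DD(V)$ has property $\Pd$ in each of these cases:
\begin{enumerate}
\item[(a)] $V$ has a closed embedding in some $\mathbb{A}^n$ with trivial normal
bundle.
\item[(b)] $d=1$.
\item[(c)] $d\le3$, and the canonical bundle of $V$ is torsion.
\end{enumerate}
\end{prop}

\begin{proof}
We recall the computation of Wodzicki \cite{Wo}; see also \cite{Br}. The order
filtration gives a spectral sequence converging to $\HH(\DD(V))$. Its first page
in degree $q$ is the module of $q$-forms on $T^*V$, graded by weight along the
fibers. The second page in degree $q$ is concentrated in weight $q-d$, and
\[ \HH_q(\DD(V))\cong\Ho_{\mathrm{dR}}^{2d-q}(V). \]
In particular $\HH_q$ and $\HC_q$ vanish for $q<d$. This proves (b).

\smallskip\noindent
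(a) Put $c:=n-d$. Since $V$ is smooth with trivial normal bundle, the completion
of $\OO(\mathbb{A}^n)$ along $V$ is isomorphic to $\OO(V)[[t_1,\dots,t_c]]$.
Define
\[ \La_0:=\DD(V)[[t_1,\dots,t_c]],\qquad
\La_l:=\La_{l-1}[\xi_l;\partial/\partial t_l]\quad(1\le l\le c). \]
The algebra $\La_c$ acts faithfully on $\OO(V)[[t]]$, with $\xi_l$ acting as
$\partial/\partial t_l$. It contains all multiplication operators and all
continuous derivations. So there is a homomorphism $\DD(\mathbb{A}^n)\to\La_c$.

The Hochschild homology of $\DD(\mathbb{A}^n)$ vanishes below degree $2n$, and
hence so does its cyclic homology. Thus $u_{n-1}$ vanishes in $\HC(\La_c)$.
Applying Lemma \ref{lem:ore} $c$ times, we find that $u_{d-1}$ vanishes in
$\HC(\La_0)$. Now use the homomorphism $\La_0\to\DD(V)$, $t_l\mapsto0$.

\smallskip\noindent
(c) Let $\nu$ generate the $m$-th power of the canonical bundle, $m\ge1$. For a
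vector field $v$ put $\opn{div}(v):=L_v(\nu)/(m\nu)$. There is an
anti-involution $*$ of $\DD(V)$ that fixes functions and sends $v$ to
$-v-\opn{div}(v)$. The formula
\[ \iota(a_0\ot\cdots\ot a_q):=
(-1)^{q(q+1)/2}\,a_0^*\ot a_q^*\ot\cdots\ot a_1^* \]
defines an involution of the Hochschild complex, and it descends to the Connes
complex \cite[Section 5.2]{Lo}. On $q$-forms of weight $w$ it acts by
$(-1)^{q+w}$. Only $w=q-d$ contributes to the homology, so $\iota=(-1)^d$ on all
of $\HH(\DD(V))$.

Since $2d-4<d$, the group $\HC_{2d-4}$ is zero, and
$\HH_{2d-2}\to\HC_{2d-2}$ is surjective. Thus $\iota=(-1)^d$ on $\HC_{2d-2}$. On
the other hand $\iota(u_{d-1})=(-1)^{d-1}u_{d-1}$. Therefore $u_{d-1}=0$.
\end{proof}

\section{Reduction Modulo a Prime}\label{sec:modp}

In this section we find what property $\Pd$ for $\DD(C)$ says about $C$.

\begin{lem}\label{lem:div}
Let $k$ be a perfect field of characteristic $p>2d$, with ring of Witt vectors
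$W$. Let $\La$ be a flat $W$-algebra with property $\Pd$. If there is a
$W$-algebra homomorphism $\La\to\mathrm{M}_r(k)$, then $p^d$ divides $r$.
\end{lem}

\begin{proof}
We use the transgression formula of \cite{Qu}. Assume $r>0$, put
$\bar W:=W/p^dW$, and replace $\La$ by $\La/p^d\La$. This is a free
$\bar W$-module with a basis that contains $1$. So the representation lifts to a
$\bar W$-linear map $\rho:\La\to\mathrm{M}_r(\bar W)$ with $\rho(1)=1$.

The linear maps $\La^{\ot q}\to\mathrm{M}_r(\bar W)$, for $q\ge1$, form a DG
algebra. The product is concatenation, and the differential is
$\delta\phi:=\phi\circ b'$, where $b'$ is the bar differential. For $\phi$ of
degree $q$ put
\[ \tau(\phi):=\opn{tr}\circ\,\phi\circ N,\qquad
N:=1+\lambda+\dots+\lambda^{q-1}. \]
Then $\tau$ kills graded commutators, and $\tau(\phi)\circ(1-\lambda)=0$. The
identity $b'N=Nb$ gives $\tau(\delta\phi)=\tau(\phi)\circ b$.

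Let $s$ be a variable. Put $\Omega_s:=s\,\delta\rho-s^2\rho^2$ and
$\nabla:=\delta-s[\rho,-]$. Then $\nabla\Omega_s=0$ and
$\partial_s\Omega_s=\nabla\rho$. Therefore
\[ \partial_s\,\tau(\Omega_s^d)=d\cdot\tau\bigl(\nabla(\rho\,\Omega_s^{d-1})\bigr)
=d\cdot\tau(\rho\,\Omega_s^{d-1})\circ b. \]
The cochain $\Omega_1(a,a')=\rho(aa')-\rho(a)\rho(a')$ is divisible by $p$, so
$\Omega_1^d=0$. Also $\Omega_0=0$ and $\Omega_s(1,1)=s-s^2$. Evaluate the last
display on the chain $\gamma$ of (\ref{eq:P}), and integrate from $0$ to $1$.
This is allowed because $(2d)!$ is invertible. We get
\[ 0=d\,(2d-1)\,r\int_0^1(s-s^2)^{d-1}\,\d s
=d\,(2d-1)\,\frac{((d-1)!)^2}{(2d-1)!}\;r \]
in $\bar W$. The coefficient of $r$ is a unit.
\end{proof}

Suppose $\opn{char}\K=0$, and fix a presentation $C=\K[x]/(f_1,\dots,f_m)$. If
$Z\subset\K$ is a subring containing the coefficients of the $f_j$, and $Z'$ is
a $Z$-algebra, we write $C_{Z'}:=Z'[x]/(f_1,\dots,f_m)$. For a commutative ring
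$O$ of characteristic $p$, the subring of $p$-th powers is denoted by $O^p$.

\begin{lem}\label{lem:model}
Assume that $\DD(C)$ has property $\Pd$. There is a finitely generated subring
$Z\subset\K$ with the following property. For every homomorphism
$Z\to k:=\bar{\mathbb{F}}_p$, every finite dimensional representation of the
$k$-algebra $\opn{End}_{C_k^p}(C_k)$ has dimension divisible by $p^d$.
\end{lem}

Every larger subring then has the same property.

\begin{proof}
Let $\mathcal{W}_Z$ be the Weyl algebra over $Z$ in the variables $x$, and let
$\mathcal{I}_Z:=\sum_jf_j\mathcal{W}_Z$. The algebra
\[ \La_Z:=\{P\in\mathcal{W}_Z\mid Pf_j\in\mathcal{I}_Z\text{ for all }j\}
\,/\,\mathcal{I}_Z \]
acts on $C_Z$. Differential operators on $C$ lift to $\K[x]$, so
$\DD(C)=\La_\K=\varinjlim_Z\La_Z$. Hence $\La_Z$ has property $\Pd$ over $Z$ for
some finitely generated $Z$. After inverting an element, $Z$ is smooth over
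$\mathbb{Z}$, it contains $1/(2d)!$, and $C_Z$ is flat over $Z$.

By smoothness, a homomorphism $Z\to k$ lifts to the Witt ring $W$. Let $\La$ be
the image of $W\ot_Z\La_Z$ in $\opn{End}_W(C_W)$. It has property $\Pd$, and it
is torsion free, hence flat. The Weyl algebra commutes with $p$-th powers in
characteristic $p$, so there is a homomorphism $\La\to\opn{End}_{C_k^p}(C_k)$.
Now apply Lemma \ref{lem:div}.
\end{proof}

The next lemma is a variant of Kunz's theorem. It allows a ring that is not
normal, provided the characteristic is large compared to the conductor.

\begin{lem}\label{lem:kunz}
Given integers $a\ge1$ and $e>d\ge1$, the following holds for all large primes
$p$. Let $(\til O,\n)$ be a complete normal noetherian local domain of
characteristic $p$, with perfect residue field, dimension $d$ and embedding
dimension $e$. Let $O\subset\til O$ be a subring over which $\til O$ is finite.
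Suppose there are $g,y_2,\dots,y_d,z_1,\dots,z_d\in\n$ with $g\ne0$ and
\begin{equation}\label{eq:data}
g\til O\subset O,\qquad \n^a\subset(g,y_2,\dots,y_d),\qquad
\n^{a+1}=(z_1,\dots,z_d)\,\n^a.
\end{equation}
Then the $O^p$-module $O$ is not a direct sum of $p^d$ copies of one module.
\end{lem}

\begin{proof}
Suppose $O\cong N^{\oplus p^d}$. We reach a contradiction in three steps.

\smallskip\noindent
Step 1. Let $F$ be the common fraction field of $O$ and $\til O$. Since
$[F:F^p]=p^d$, the module $N$ has rank $1$. The subring $\til O^pO$ of $F$ is
$\til O^p\ot_{O^p}O$ modulo torsion. So it is isomorphic to
$\til N^{\oplus p^d}$, for a nonzero fractional ideal $\til N$ of $\til O^p$.
Define
\[ M_0:=\{u\in F\mid u\til N\subset\til O^pO\}
\cong\opn{Hom}_{\til O^p}(\til N,\til N^{\oplus p^d}). \]
This is an $O$-submodule of $F$. It is finite and free over $\til O^p$, because
$\opn{End}_{\til O^p}(\til N)=\til O^p$ by normality. Put $M:=\til OM_0$. Then
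$M$ is a nonzero fractional ideal of $\til O$, and $gM\subset M_0\subset M$.

Call a sequence $v_1,\dots,v_e$ in $\til O$ {\em $s$-independent} if every
relation $\sum v_im_i=0$ in $M$ implies that $g^sm_i\in(v_1,\dots,v_e)M$ for all
$i$. Let $w_1,\dots,w_e$ generate $\n$. The elements $w_i^p$ generate the
maximal ideal of $\til O^p$ minimally. Multiplying a relation by $g$ moves it
into the free module $M_0$. Hence $w_1^p,\dots,w_e^p$ is $1$-independent.

\smallskip\noindent
Step 2. Let $v=(v_1,\dots,v_e)$ be $s$-independent, with $v_1=\alpha\beta$. Put
$v':=(\alpha,v_2,\dots,v_e)$. We claim:
\begin{enumerate}
\item[(i)] If $m\in M$ and $\beta m\in(v)M$, then $g^sm\in(v')M$.
\item[(ii)] The sequence $v'$ is $2s$-independent.
\end{enumerate}
For (i), write $\beta m=\sum v_im_i$. Multiplication by $\alpha$ gives
$v_1(m-\alpha m_1)-\sum_{i>1}v_i\alpha m_i=0$. So $g^s(m-\alpha m_1)\in(v)M$.

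For (ii), suppose $\alpha m_1+\sum_{i>1}v_im_i=0$. Multiplication by $\beta$
shows that $g^sm_1=\sum v_in_i$ for some $n_i\in M$. Substituting this in $g^s$
times the relation, we get
\[ v_1(\alpha n_1)+\sum\nolimits_{i>1}v_i(g^sm_i+\alpha n_i)=0. \]
It follows that $g^{2s}m_i\in(v')M$ for all $i$.

\smallskip\noindent
Step 3. Put $s:=2^e$ and $l:=a(s+1)$. Since $e>d$, for large $p$ we have
$e(p-l)\ge a+dp$. Then
\[ (w_1\cdots w_e)^{p-l}\in\n^{a+dp}\subset(z_1,\dots,z_d)^{dp}
\subset(z_1^p,\dots,z_d^p)\subset(w_1^p,\dots,w_e^p). \]
Apply Step 2 once for each index $i$, with $\alpha=w_i^l$ and
$\beta=w_i^{p-l}$. The powers of $g$ that appear add up to $1+2+\dots+2^{e-1}<s$,
so we obtain
\[ g^sM\subset(w_1^l,\dots,w_e^l)M\subset\n^lM\subset(g^{s+1},y_2,\dots,y_d)M. \]
By Nakayama's Lemma, $g^s$ kills $M/(y_2,\dots,y_d)M$. This quotient therefore
has finite length. That is impossible, since $M$ has dimension $d$, and we
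divided by only $d-1$ elements of $\n$.
\end{proof}

\begin{prop}\label{prop:norm}
Assume that $\opn{char}\K=0$, that $C$ is reduced of dimension $\le d$, and that
$\DD(C)$ has property $\Pd$. Then the normalization of $U_{\bar\K}$ is smooth,
and it maps to $U_{\bar\K}$ by a universal homeomorphism.
\end{prop}

\begin{proof}
We may assume $\K=\bar\K$. Note that a finitely generated subring of $\K$ has
homomorphisms to $k=\bar{\mathbb{F}}_p$ for all large $p$.

\smallskip\noindent
Step 1. Let $C'$ be any nonzero finitely generated commutative $\K$-algebra such
that $\DD(C')$ has $\Pd$. We show that $m:=\dim C'$ is at least $d$. Choose a
Noether normalization $\K[y_1,\dots,y_m]$, over which the module $C'$ has $\mu$
generators. If the ring $Z$ of Lemma \ref{lem:model} is large enough, then
$C'_k/(y_1^p,\dots,y_m^p)$ is nonzero, of dimension at most $\mu p^m$. It is a
representation of $\opn{End}_{(C'_k)^p}(C'_k)$. So $p^d\le\mu p^m$ for all large
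$p$, and $m\ge d$.

\smallskip\noindent
Step 2. Suppose a closed point of $U$ has two preimages in the normalization.
Then there is an \'etale $C$-algebra $C'$ with distinct minimal primes
$\p_1,\p_2$ such that $\p_1+\p_2\ne C'$. Differential operators extend uniquely
from $C$ to $C'$. Any $P\in\DD(C')$ preserves $\p_i$. Indeed, as $C'$ is
reduced, an element $a\in\p_i$ is killed by some $c\notin\p_i$; and
$\opn{ad}(c)^j(P)=0$ gives $c^jP(a)=0$. We obtain a homomorphism
$\DD(C)\to\DD(C'/(\p_1+\p_2))$. This contradicts Step 1, because
$C'/(\p_1+\p_2)$ has dimension $<d$.

So the normalization is bijective on $\K$-points. Being finite, it is a
universal homeomorphism. Passing to a connected component and using Step 1, we
may assume that $C$ is a domain of dimension $d$.

\smallskip\noindent
Step 3. Suppose the normalization $\til C$ has embedding dimension $e>d$ at a
maximal ideal $\til\m$. Choose a nonzero $g\in\til\m$ with $g\til C\subset C$.
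Extend it to a system of parameters $g,y_2,\dots,y_d$ at $\til\m$, and choose a
minimal reduction $(z_1,\dots,z_d)$ of the maximal ideal of the local ring.
Then the two relations between ideals in (\ref{eq:data}) hold in this local
ring for some $a$.

Enlarge $Z$ so that all these data are defined over it, and so that their
properties persist on every geometric fiber \cite[Sections 8 and 9]{EGA}. Thus
$\til C_k$ is a normal domain of dimension $d$, finite over its subring $C_k$.
The chosen point of $\opn{Spec}\til C_k$ is the only one over its image in
$\opn{Spec}C_k$, and it has embedding dimension $e$. The element $g$ remains
nonzero, and the relations hold with the same $a$. Let $O\subset\til O$ be the
completed local rings of $C_k\subset\til C_k$ at these points. They satisfy the
hypotheses of Lemma \ref{lem:kunz}.

By the Krull--Schmidt theorem, $O\cong\bigoplus_iN_i^{\oplus r_i}$, with
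pairwise nonisomorphic indecomposable $O^p$-modules $N_i$ and $r_i\ge1$. Since
$k$ is algebraically closed, the quotient of $\opn{End}_{O^p}(O)$ by its radical
is $\prod_i\mathrm{M}_{r_i}(k)$. So there are homomorphisms
\[ \opn{End}_{C_k^p}(C_k)\to\opn{End}_{O^p}(O)\to\mathrm{M}_{r_i}(k), \]
and Lemma \ref{lem:model} says that $p^d$ divides each $r_i$. But $O$ is torsion
free of rank $p^d$ over $O^p$. Hence $O\cong N_1^{\oplus p^d}$. For large $p$
this contradicts Lemma \ref{lem:kunz}.
\end{proof}

\section{Differential Smoothings}

In this section $\opn{char}\K=0$ and $R=\K[[\hbar]]$.

\begin{dfn}\label{dfn:smoothing}
A {\em smoothing} of $U$ is a flat finitely generated commutative $R$-algebra
$B$, with an isomorphism $B/\hbar B\cong C$, whose {\em generic fiber}
$\opn{Spec}B[\hbar^{-1}]$ is smooth over $\K((\hbar))$. We call $B$
{\em differential} if its $\hbar$-adic completion $\widehat B$ is a differential
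deformation of $C$. The scheme $U$ is {\em smoothable} if it has a smoothing.
\end{dfn}

\begin{thm}\label{thm:smoothing}
Let $U$ be reduced, of pure dimension $d\ge1$. Suppose that it has a
differential smoothing whose generic fiber $V$ has pure dimension $d$ and
satisfies one of the conditions \textup{(a)--(c)} of Proposition
\textup{\ref{prop:smooth}}. Then the normalization of $U_{\bar\K}$ is smooth,
and it maps to $U_{\bar\K}$ by a universal homeomorphism.
\end{thm}

\begin{proof}
Let $B$ be the smoothing. Identify $\widehat B$ with $C[[\hbar]]$, endowed with
a commutative differential star product $\star$. Let $\La$ be the ring of
$R$-linear differential operators on $B$. An element $P\in\La$ acts on
$\widehat B$ as a series $\sum\hbar^iP_i$, with $P_i\in\opn{End}(C)$. Lemma
\ref{lem:same}, applied over each $R_i$ with $\star'=\star$, shows that all
$P_i$ lie in $\DD(C)$. We thus have an $R$-algebra homomorphism
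$\La\to\DD(C)[[\hbar]]$. It induces maps
\[ \La^{\ot_Rq}\to\bigl(\DD(C)^{\ot q}\bigr)[[\hbar]] \]
that commute with $b$ and $\lambda$.

Since $B$ is finitely generated, $\La[\hbar^{-1}]=\DD(V)$. By Proposition
\ref{prop:smooth} this algebra has property $\Pd$ over $\K((\hbar))$. Clearing
denominators, we get an identity
\[ \hbar^a\cdot1^{\ot(2d-1)}=b(\gamma)+(1-\lambda)(\gamma') \]
in $\La^{\ot_R(2d-1)}$, for some $a\ge0$. Apply the map above, and take the
coefficient of $\hbar^a$. The result is an identity (\ref{eq:P}) for the
$\K$-algebra $\DD(C)$. Proposition \ref{prop:norm} finishes the proof.
\end{proof}

\begin{cor}\label{cor:smoothing}
Let $U$ be reduced. Assume it is a local complete intersection, or a curve, or
Gorenstein of dimension at most $3$. If $U$ has a differential smoothing $B$,
then $U$ is cuspidal.
\end{cor}

\begin{proof}
In each case $U$ is Cohen--Macaulay. So we only need the conclusion of Theorem
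\ref{thm:smoothing} near each closed point $x\in U$. Let $d:=\dim_xU$; we may
assume $d\ge1$.

For $s\in B$, the localization $B_s$ is a differential smoothing of $C_s$.
Indeed, the star product extends to $C_s$, and the induced homomorphism
$R_i\ot_RB_s\to(R_i\ot C_s,\star)$ is a map of flat $R_i$-modules that is
bijective modulo $\hbar$.

The morphism $\opn{Spec}B\to\opn{Spec}R$ is flat with Cohen--Macaulay fibers. So
we can choose $s$ with $s(x)\ne0$ such that $B_s$ has pure relative dimension
$d$. If $U$ is a local complete intersection, we can also arrange that $B_s$ is
a relative complete intersection in an affine space over $R$. Then the generic
fiber has trivial normal bundle. If $U$ is Gorenstein, we can arrange that the
relative dualizing sheaf of $B_s$ is trivial. Then the generic fiber has trivial
canonical bundle. In all three cases Theorem \ref{thm:smoothing} applies to
$B_s$.
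\end{proof}

We will also need the following standard fact.

\begin{lem}\label{lem:lci}
An affine local complete intersection $U$ is smoothable.
\end{lem}

\begin{proof}
Write $C=S/I$, with $S$ a polynomial ring. The finite projective $C$-module
$I/I^2$ lifts to a finite projective module $N$ over an \'etale $S$-algebra $S'$
with $S'/IS'=C$; see \cite[More on Algebra, section ``Lifting'']{SP}. Lift
$N\to I/I^2$ to a map $N\to IS'$. This map becomes surjective after inverting an
element of $1+IS'$. So $U$ is the zero scheme of a regular section $s$ of a
vector bundle on a smooth affine scheme $Y$.

Let $e_1,\dots,e_m$ be sections that generate this bundle. The subscheme of
$Y\times\mathbb{A}^m$ defined by $s=\sum t_je_j$ is smooth. By generic
smoothness, it is smooth over a dense open subset of $\mathbb{A}^m$. Choose a
nonzero $\K$-point $\tau$ in that subset, and pull the family back along
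$t=\hbar\tau$. The result is flat over $R$, because $s$ is regular, and its
generic fiber is smooth.
\end{proof}

\section{Deformations of Affine Schemes}\label{sec:main}

We now prove the theorems of the Introduction. The field $\K$ is again
arbitrary.

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}}]
(1) Functoriality was noted after Definition \ref{dfn:del}. The composite of
$\opn{geo}$ with $\Gamma(U,-)$ is $\om\mapsto A_\om$. It is fully faithful on
$1$-morphisms by Proposition \ref{prop:geo}(1), and on $2$-morphisms by
definition. Lemma \ref{lem:sheaf} shows that $\opn{geo}$ is fully faithful. It
also shows that a sheaf $\mathcal{A}$ is in the essential image exactly when
$\Gamma(U,\mathcal{A})$ is differential.

(2) Combine this with Propositions \ref{prop:cusp} and \ref{prop:geo}(2).

(3) There is a smoothing $B$, by hypothesis or by Lemma \ref{lem:lci}. By Lemma
\ref{lem:sheaf}, the commutative deformation $\widehat B$ comes from a
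deformation of $\OO_U$. As $\opn{geo}$ is essentially surjective, $B$ is
differential. Corollary \ref{cor:smoothing} shows that $U$ is cuspidal.
\end{proof}

In the remaining proofs $\T^i$ denotes the cotangent cohomology of \cite{LS}. In
particular, $\T^1(A/R,M)$ classifies the commutative square zero extensions of
the $R$-algebra $A$ by $M$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
The first assertion follows from Theorem \ref{thm:A}(1), Lemma \ref{lem:sheaf}
and Proposition \ref{prop:geo}(2). For the converse, let $C=S/I$ be a local
complete intersection, with $S=\K[x_1,\dots,x_n]$, and assume that $\opn{geo}$
is an equivalence for every $R$.

\smallskip\noindent
Step 1. Since $I/I^2$ is projective, $\T^1(C/\K,M)=\T^1(C/\K,C)\ot_CM$ for every
$C$-module $M$. Also $\T^2(C/\K,M)=0$. Choose generators $\tau_1,\dots,\tau_m$
of the $C$-module $\T^1(C/\K,C)$, and put $R:=\K[[t_1,\dots,t_m]]$. The first
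order deformation with class $\sum t_j\tau_j$ extends to a commutative
$R$-deformation $A$. Let $A_i:=R_i\ot_RA$. For $i\ge1$, the Jacobi--Zariski
sequence and flat base change give an exact sequence
\[ \opn{Der}_\K(R_i,M)\to\T^1(C/\K,M)\to\T^1(A_i/\K,M)\to\T^1(R_i/\K,M). \]
Up to sign, the first map sends $D$ to $\sum\tau_j\ot D(t_j)$. It is therefore
surjective, and the last map is injective.

In any square zero extension of $R_i$ by $M$, the monomials of degree $i+2$ in
lifts of the $t_j$ vanish. So the extension splits after pullback to $R_{i+1}$.
It follows that $\T^1(A_i/\K,M)\to\T^1(A_{i+1}/\K,M)$ is zero. Taking
$M=I^i/I^{i+1}$, we obtain by induction $\K$-algebra homomorphisms
$\beta_i:A_i\to S/I^i$ that lift $A_i\to C$.

\smallskip\noindent
Step 2. By assumption $A$ is differential, so we may take
$A_i=(R_i\ot C,\star)$, with $\star$ a differential star product. The formula
$\sigma_i(c):=\beta_i(1\ot c)$ defines a $\K$-linear section of $S/I^i\to C$.
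Apply Lemma \ref{lem:same} to the identity map, with the trivial product on the
source and $\star$ on the target. It shows that $\sigma_i$ is killed by a power
of the operator $\sigma\mapsto\beta_i(1\ot x_j)\,\sigma-\sigma x_j$. The element
$x_j-\beta_i(1\ot x_j)$ lies in $I/I^i$, so it is nilpotent. Hence $\sigma_i$ is
a differential operator between $S$-modules.

\smallskip\noindent
Step 3. Let $M\to M'$ be a surjection of $C$-modules, and let
$\phi\in\opn{Diff}(C,M')$. The modules of principal parts of $S$ are free, so
the composite $S\to C\to M'$ lifts to a differential operator
$\til\phi:S\to M$, say of order $<i$. Since $IM=0$, the operator $\til\phi$
kills $I^i$. Then $\til\phi\circ\sigma_i\in\opn{Diff}(C,M)$ lifts $\phi$. Thus
$\opn{Diff}(C,-)$ is exact, and $\RD1(C,C)=0$.
\end{proof}

For singular $C$, the DG Lie algebra $\mathcal{T}_{\mathrm{poly}}(C)$ is
understood to consist of the alternating multiderivations of $C$. These extend
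to $\OO_U$, so in characteristic $0$ the Poisson geometrization
\[ \opn{Del}(\mathcal{T}_{\mathrm{poly}}(C),R)\to\cat{PoisDef}(R,\OO_U) \]
is defined just as in \cite{Ye1}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:D}}]
(1) The results of \cite{Ye1} used in Lemma \ref{lem:sheaf} include the Poisson
case, so $\Gamma(U,-)$ is fully faithful on Poisson deformations. The
Maurer--Cartan elements are the Poisson brackets on the commutative algebra
$R\hot C$ that vanish modulo $\m$. Every automorphism of this algebra that is
congruent to the identity is the exponential of a unique derivation that
vanishes modulo $\m$. The $2$-morphisms agree by definition. So the Poisson
geometrization is fully faithful, and its essential image consists of the
deformations whose underlying commutative deformation is trivial.

If $U$ is rigid, that is, if $\T^1(C/\K,C)=0$, then for any commutative
deformation $A$ the identity of $C$ lifts successively to homomorphisms
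$C\to A_i$. So $A$ is trivial. If $U$ is not rigid, then a nontrivial first
order deformation, with the zero bracket, lies outside the essential image.

\smallskip\noindent
(2) Suppose $G$ acts freely in codimension $2$. As $C$ is reduced,
$\T^1(C/\K,C)=\opn{Ext}^1_C(\Omega^1_C,C)$. Both geometrizations are
equivalences, by Proposition \ref{prop:quot}, Theorem \ref{thm:B} and part (1).

Otherwise, near some point $U_{\bar\K}$ is \'etale locally the product of a
smooth variety with a singular quotient surface. Such a surface singularity is
rational, hence smoothable \cite{Ar}. So $U$ is not rigid, and the Poisson
geometrization is not an equivalence.

For the associative case it remains to show that a commutative differential
first order deformation of $C$ is trivial. It is given by a symmetric cocycle
$\phi\in\DD^1$. The operator $\phi$ lifts to the free locus of $Y$, which is
\'etale over $U$. There it is a section of the vector bundle of bidifferential
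operators of some bounded order, so it extends to all of $Y$. The extension is a
$G$-invariant symmetric cocycle. Since $Y$ is smooth, it equals $\d\psi$ for
some $\psi$, and by averaging we may take $\psi$ invariant. Then $\psi$
preserves $C$, and it trivializes the deformation.
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether Corollary \ref{cor:smoothing} holds for every reduced
Cohen--Macaulay scheme. The additional hypotheses serve only to provide property
$\Pd$ on the generic fiber. We expect the Todd class to obstruct this property
in general, so another argument would be needed. In positive characteristic,
Theorem \ref{thm:B} gives a necessary and sufficient condition for local
complete intersections, but we have not shown that it forces $U$ to be cuspidal.
\end{rem}

\end{document}
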